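# The capacity of MIMO Wiener phase-noise channels to within a vanishing gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity of the $M\times M$ Wiener phase-noise channel with a common oscillator up to an error of order $\mathrm{SNR}^{-1/2}$, uniformly in the phase-noise variance $\sigma^2$. The result holds for every invertible channel matrix, under a peak-power or an average-power constraint. The formula involves the largest eigenvalue of an explicit one-dimensional integral operator that depends on the SNR and on $\sigma^2$ only through their product. It is achieved by a hidden Markov input. Under the peak constraint, i.i.d. inputs lose a nonvanishing rate when this product is held fixed. For an arbitrary assignment of antennas to oscillators, we determine the peak-limited capacity up to a vanishing error whenever $\mathrm{SNR}\to\infty$ and $\sigma^4\,\mathrm{SNR}\log^2\mathrm{SNR}\to0$.

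## I. Introduction

Microwave backhaul links combine dense constellations with oscillators whose phase drifts by at most a few degrees per symbol. Their throughput depends on the SNR $\rho$ and on the variance $\sigma^2$ of the phase increments. The product
$$\kappa=\rho\sigma^2$$
compares the signal displacement caused by one phase increment with the additive noise. For the link studied by Durisi *et al.* [1], where $\sigma=6^\circ$, $\kappa$ ranges from $0.35$ to $11$ between $15$ and $30$ dB. Neither impairment dominates there.

The available capacity formulas describe the limit $\rho\to\infty$ with $\sigma$ fixed, so that $\kappa\to\infty$. Lapidoth [2] solved this limit for one antenna. It was solved in [1] for a unitary channel matrix, a common oscillator and a peak constraint; for other matrices, the bounds in [1] leave a constant gap. These expansions are not uniform in $\sigma$. For small $\kappa$, they exceed the capacity without phase noise by an arbitrarily large amount.

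For moderate $\kappa$, we know only of bounds. Kalman carrier recovery yields computable achievable rates [3]. The work closest to ours is that of Khanzadi *et al.* [4], who obtained numerically close bounds for one antenna, using a functional optimization that leads to inputs with correlated amplitudes. Barletta and Rini [5] determined the single-antenna capacity to within $7.36$ bits for all $\rho$ and $\sigma$. They also studied degrees of freedom when $\sigma^2$ scales with $\rho$ [6].

The case of distributed oscillators is left open in [1]. For fixed phase-noise statistics, its multiplexing gain is studied in [7], [9], and links with a single antenna at one end are treated in [8].

### Contributions

For a common oscillator, we prove that
$$C(\rho,\sigma)=M\log\frac{\rho}{\pi e}+\log\det(\mathsf H^{H}\mathsf H)+\log\lambda(\kappa)+\eta(\sigma)+O(\rho^{-1/2})$$
uniformly over all $\sigma>0$ (Theorem 1). Here, $\lambda$ is an explicit eigenvalue and $\eta$ accounts for phase wrapping. The formula describes the whole transition from the Gaussian channel to the regime of [1], [2]. It also gives the loss due to phase noise at every SNR $\rho\ge1$, with an error that vanishes as $\sigma\to0$ (Corollary 1). We show that memory in the input is necessary in the transition (Theorem 2).

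Theorem 3 gives the capacity for every assignment of antennas to oscillators, in a range that includes every fixed $\kappa$ and extends to $\kappa$ almost as large as $\sqrt\rho$. Section V derives closed forms for line-of-sight links.

The idea is that the cost of tracking the phase is asymptotically the logarithm of a determinant. The optimal input density is then the inverse square root of that determinant. A Gaussian integral turns its normalizing constant into an iterate of a fixed operator.

## II. System Model

### A. The input-output relation

We consider the channel
$$\mathbf y_k=\mathsf R(\theta_k)\,\mathsf H\,\mathsf T(\theta_k)\,\mathbf x_k+\mathbf w_k,\qquad \theta_k=\theta_0+\sigma S_k,\qquad k=1,\dots,n. \tag{1}$$
The $M\times M$ matrix $\mathsf H$ is invertible and known at both ends, and the $\mathbf w_k$ are i.i.d. $\mathcal{CN}(0,\mathsf I)$. The vector $\theta_k\in\mathbb R^d$ collects the phases of $d$ independent oscillators. Its initial value $\theta_0$ is uniform on $[0,2\pi)^d$, and $S_k$ is a random walk with $S_0=0$ and $\mathcal N(0,\mathsf I_d)$ steps. The input, the noise, $\theta_0$ and the walk are independent.

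The matrices $\mathsf R(\theta)$ and $\mathsf T(\theta)$ are diagonal. Each diagonal entry equals $1$ or $e^{j\theta^{(i)}}$, where $i$ is the oscillator driving that antenna. The *common-oscillator* model of [1] is the case $d=1$, $\mathsf R=e^{j\theta}\mathsf I$, $\mathsf T=\mathsf I$.

### B. Channel capacity

The peak constraint is $\|\mathbf x_k\|^2\le\rho$ almost surely. The average constraint is $\sum_k\mathbb E\|\mathbf x_k\|^2\le n\rho$. As in [1],
$$C(\rho,\sigma)=\lim_{n\to\infty}\frac1n\sup I(\mathbf x^n;\mathbf y^n).$$
All our bounds hold for both the lower and the upper limit.

Let $F_n(\mathbf x^n)$ be the mutual information between the phase process and $\mathbf y^n$ when the deterministic sequence $\mathbf x^n$ is sent. Then
$$I(\mathbf x^n;\mathbf y^n)=h(\mathbf y^n)-nM\log(\pi e)-\mathbb E F_n(\mathbf x^n). \tag{2}$$

Logarithms are natural, $\mathcal B$ is the unit ball of $\mathbb C^M$, and $[\cdot]$ denotes reduction modulo $2\pi$ to $(-\pi,\pi]$. We set
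$$L(\rho)=M\log\frac{\rho}{\pi e}+\log\det(\mathsf H^H\mathsf H).$$
The letter $c$ denotes positive constants that depend only on $\mathsf H$ and on the oscillator assignment. They never depend on $\rho$, $\sigma$, $n$ or the input.

### C. The linearized channel

For $\xi\in\mathbb C^M$ and $s\in\mathbb R^d$, define $\mathsf J(\xi)$ and the real symmetric matrix $\Gamma(\xi)$ by
$$\mathsf J(\xi)s=\frac{d}{dt}\,\mathsf R(ts)\mathsf H\mathsf T(ts)\xi\Big|_{t=0},\qquad s^T\Gamma(\xi)s=\|\mathsf J(\xi)s\|^2 .$$
For a common oscillator, $\Gamma(\xi)=\|\mathsf H\xi\|^2$.

Let $\mathsf Q_n$ be the matrix of the form $\sum_{k=1}^n(s_k-s_{k-1})^2$ with $s_0=0$. Its determinant is $1$, and $(\mathsf Q_n^{-1})_{ik}=\min\{i,k\}$. For positive semidefinite $d\times d$ matrices $\Lambda_k$, put
$$G_n(\Lambda^n)=\frac12\log\det\bigl(\mathsf Q_n\otimes\mathsf I_d+2\,\mathrm{diag}(\Lambda_1,\dots,\Lambda_n)\bigr)=-\log\mathbb E\,e^{-\sum_kS_k^T\Lambda_kS_k}. \tag{3}$$
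We write $G_n[\xi^n]$ for its value at $\Lambda_k=\kappa\Gamma(\xi_k)$. This is the mutual information between $S^n$ and the observations $\sqrt\kappa\,\mathsf J(\xi_k)S_k+\mathbf w_k$.

The next four lemmas are proved in the Appendix.

**Lemma 1.**

a) $G_n$ is concave and nondecreasing. If $d=1$, then $e^{2G_n}$ is affine in each $\Lambda_k$ with positive coefficients, so $0\le\partial G_n/\partial\log\Lambda_k\le1/2$.

b) If $\Lambda^n$ is cut into consecutive blocks, $G_n$ is at least the sum of its values on the blocks. For $m$ blocks of length $\ell$, it exceeds this sum by at most $(md/2)\log(2+4\ell)$.

c) $G_n(\Lambda,\dots,\Lambda)\le n\,\mathrm{tr}\,(\Lambda/2)^{1/2}$.

For a nonzero integrable weight $\omega\ge0$ on $\mathbb C^M$, define
$$Z_n(\omega)=\int\prod_k\omega(\xi_k)\,e^{-G_n[\xi^n]}\,d\xi^n,\qquad V(s)=\int\omega(\xi)\,e^{-\kappa s^T\Gamma(\xi)s}\,d\xi .$$
Let $g$ be the standard Gaussian density on $\mathbb R^d$. Let $\lambda_\omega$ be the norm of the operator on $L^2(\mathbb R^d)$ with kernel
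$$K(s,t)=\sqrt{V(s)}\;g(s-t)\,\sqrt{V(t)}. \tag{4}$$

**Lemma 2.** $Z_n(\omega)=\mathbb E\prod_{k=1}^nV(S_k)\ge\lambda_\omega^n$, and $Z_n(\omega)^{1/n}\to\lambda_\omega$.

For a random vector $S$ and a map $f$ with $\mathbb E\|f(S)\|^2<\infty$, let $I(f)=I(S;f(S)+\mathbf z)$, where $\mathbf z$ is independent standard real Gaussian noise.

**Lemma 3.**

a) If $\|f(s)-f(s')\|\le\|f'(s)-f'(s')\|$ for all $s,s'$, then $I(f)\le I(f')$.

b) If $f$ and $f'$ take values in $\mathbb R^N$, then $|I(f)-I(f')|\le2\sqrt{N\,\mathbb E\|f(S)-f'(S)\|^2}$.

Part a) is the Shannon case of the entropic Kneser–Poulsen theorem of Aishwarya and Li [13]. Part b) is in the spirit of [14]. The last lemma adapts the boundary construction of McKellips [11].

**Lemma 4.** Fix $c_0\ge1$ and $0<\tau\le c_0$. With $t=(\|\xi\|-1)/\tau$, let
$$\omega^{\tau}(\xi)=\exp\bigl(c_0^2e^{-|t|}-\max\{t,0\}\bigr).$$

a) If $\xi\in\mathcal B$ and the random vector $\epsilon$ satisfies $\mathbb Ee^{\|\epsilon\|/\tau}\le c_0$, then $\mathbb E\log\omega^\tau(\xi+\epsilon)\ge0$.

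b) If $f\ge0$ is nonincreasing along every ray from the origin, then $\int\omega^\tau f\le(1+c\tau)\int_{\mathcal B}f$, where $c$ depends only on $c_0$ and $M$.

## III. The Common-Oscillator Case

### A. The capacity formula

Under the peak constraint, take $\omega=\mathbb 1_{\mathcal B}$ and $\lambda(\kappa)=\lambda_\omega$. Under the average constraint, take $\omega_b(\xi)=e^{b(1-\|\xi\|^2)}$, and let $\lambda(\kappa)$ be the minimum of $\lambda_{\omega_b}$ over $b\in[M-\frac12,M]$. The two functions to be used in (4) are
$$V(s)=\int_{\mathcal B}e^{-\kappa s^2\|\mathsf H\xi\|^2}d\xi\qquad\text{and}\qquad V(s)=\frac{\pi^Me^b}{\det(b\mathsf I+\kappa s^2\mathsf H^H\mathsf H)} .$$
For $\kappa>0$ both are bounded and integrable. Hence (4) is a Hilbert–Schmidt kernel, and $\lambda_\omega$ is its largest eigenvalue.

With $\Delta\sim\mathcal N(0,\sigma^2)$, define
$$\eta(\sigma)=h(\Delta)-h([\Delta])\ge0 .$$

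**Theorem 1.** For a common oscillator, under either power constraint, and for all $\rho\ge1$ and $\sigma>0$,
$$\bigl|C(\rho,\sigma)-L(\rho)-\log\lambda(\kappa)-\eta(\sigma)\bigr|\le\frac{c}{\sqrt\rho}. \tag{5}$$
Moreover, $C(\rho,\sigma)\ge L(\rho)+\log\lambda(\kappa)$ for all $\rho,\sigma>0$.

The main step is an estimate of $F_n$ that is uniform in $\sigma$. Write $a_k=\|\mathsf H\mathbf x_k\|^2$ and $c_\sigma=\log(2\pi)-h([\Delta])$. Let $a^n+M$ denote the sequence $(a_k+M)_k$.

**Lemma 5.** For every $\mathbf x^n$,
$$F_n\le G_n(\sigma^2a^n)+c_\sigma, \tag{6}$$
$$\bigl|F_n-G_n\bigl(\sigma^2(a^n+M)\bigr)+n\eta\bigr|\le c\sum_k(1+a_k)^{-2/3}+c_\sigma. \tag{7}$$

*Proof.* Revealing $\theta_0$ lowers $F_n$ by at most $I(\theta_0;[\theta_1])=c_\sigma$. We may therefore take $\theta_0=0$ and prove both bounds without $c_\sigma$. Since $|e^{j\alpha}-e^{j\beta}|\le|\alpha-\beta|$, (6) follows from Lemma 3a).

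For (7), the component of $\mathbf y_k$ along $\mathsf H\mathbf x_k$ is a sufficient statistic. Jointly with the phases, it is distributed as $e^{j\theta_k}(\sqrt{a_k}+z_k)$, with $z_k$ i.i.d. $\mathcal{CN}(0,1)$. Write $\sqrt{a_k}+z_k=A_ke^{j\phi_k}$ with $\phi_k\in(-\pi,\pi]$. Then $\mathbb E\phi_k=0$; let $v_k=\mathbb E\phi_k^2$. We need three scalar facts:
$$\mathbb E\phi_k^8\le\frac{c}{(1+a_k)^4},\qquad \bigl|\log\bigl(2v_k(a_k+M)\bigr)\bigr|\le\frac c{1+a_k},\qquad h(\phi_k|A_k)\ge\frac12\log\frac{\pi e}{1+a_k}. \tag{8}$$

The first follows from $|\phi|\le\pi\min\{1,|z|/\sqrt a\}$. For the second, expand $\phi=\mathrm{Im}\log(1+z/\sqrt a)$ to get
$$\phi^2=\frac{(\mathrm{Im}\,z)^2}{a}-\frac{\mathrm{Im}\,z\;\mathrm{Im}\,z^2}{a^{3/2}}+O\Bigl(\frac{|z|^4}{a^2}\Bigr).$$
The middle term has zero mean, so $2av=1+O(1/a)$. Also, $v$ is positive and continuous on $a\ge0$. For the third, use $h(A,\phi)=\log(\pi e)-\mathbb E\log A$, $\mathbb EA^2=1+a$, and $\mathrm{Var}\,A\le1/2$, which is the Gaussian Poincaré inequality.

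Let $G^*$ be the value of $G_n$ at $\Lambda_k=\sigma^2/(2v_k)$. By Lemma 1a) and (8),
$$\bigl|G^*-G_n\bigl(\sigma^2(a^n+M)\bigr)\bigr|\le c\sum_k(1+a_k)^{-1}. \tag{9}$$

We now account for wrapping. Put $\phi_0=0$ and
$$D_k=\theta_k-\theta_{k-1}+\phi_k-\phi_{k-1}=[D_k]+2\pi N_k .$$
Taking differences preserves volume, both on $\mathbb R^n$ and on the torus. Hence
$$h([\theta^n+\phi^n])=h(\theta^n+\phi^n)-H(N^n\,|\,[D^n]). \tag{10}$$
We claim that
$$n\eta\le H(N^n\,|\,[D^n])\le n\eta+c\sum_k(1+a_k)^{-2/3}. \tag{11}$$
The lower bound follows by conditioning on $\phi^n$, after which the $D_k$ are independent translates of $\Delta$.

For the upper bound, it suffices to bound each $H(N_k|[D_k])$. Put $v=v_k+v_{k-1}\le2\pi^2$, with $v_0=0$. On the one hand,
$$H(N_k|[D_k])=h(D_k)-h([D_k])\le h(D_k)-h([\Delta])\le\eta+\frac v{2\sigma^2}.$$
On the other hand, every integer-valued $N$ satisfies $H(N)\le c\sqrt{\mathbb E|N|}$, by the geometric maximum-entropy bound. Since $|N_k|\le(|D_k|/\pi)^8$, (8) gives
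$$H(N_k)\le c(\sigma^2+v)^2. \tag{12}$$
Use the first estimate if $\sigma^2\ge v^{1/3}$, and (12) otherwise. In both cases $H(N_k|[D_k])\le\eta+cv^{2/3}$, which proves (11).

Since $A^n$ is independent of $\theta^n$,
$$\begin{aligned}F_n&\le h([\theta^n+\phi^n])-h(\phi^n|A^n)\\&\le G^*-n\eta+\sum_k\Bigl(\tfrac12\log(2\pi ev_k)-h(\phi_k|A_k)\Bigr).\end{aligned}$$
Here, we used (10), (11) and the Gaussian maximum-entropy bound. By (8), the last sum is at most $c\sum_k(1+a_k)^{-1}$.

In the other direction,
$$\begin{aligned}F_n&\ge I(\theta^n;[\theta^n+\phi^n])\\&=I(\theta^n;\theta^n+\phi^n)-H(N^n|[D^n])\\&\ge G^*-n\eta-c\sum_k(1+a_k)^{-2/3}.\end{aligned}$$
The last step uses (11) and the fact that Gaussian noise is the worst noise of a given covariance for a Gaussian input. Together with (9), this proves (7). ∎

The error in (7) is large only for weak symbols. The next lemma shows that these are rare. Let $\delta(a)=(1+a)^{-2/3}+\log(1+M/a)$.

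**Lemma 6.** Suppose $\mathbb 1_{\mathcal B}\le\omega(\xi)\le ce^{-\|\xi\|}$ and $\gamma\ge0$. Let $\xi$ have density proportional to $\omega(\xi)(1+\gamma\|\mathsf H\xi\|^2)^{-1/2}$. Then $\mathbb E\,\delta(\rho\|\mathsf H\xi\|^2)\le c\rho^{-1/2}$, uniformly in $\gamma$.

*Proof.* The ratio $\sqrt{(1+\gamma)/(1+\gamma\|\mathsf H\xi\|^2)}$ is at least $1/c$ on $\mathcal B$, and at most $c(1+1/\|\xi\|)$ everywhere. Hence $r=\|\xi\|$ has density at most $ce^{-r}(1+r)r^{2M-2}\le c$. Since $\delta$ is decreasing and $\int_0^\infty\delta(r^2)\,dr<\infty$, the claim follows by rescaling $r$. ∎

By Lemma 1a), $e^{-G_n[\xi^n]}$ is, as a function of a single $\xi_k$, proportional to $(1+\gamma\|\mathsf H\xi_k\|^2)^{-1/2}$ for some $\gamma\ge0$. Lemma 6 therefore applies to one symbol at a time, whatever the values of the others.

*Proof of Theorem 1.*

*Lower bound.* Send $\mathbf x_k=\sqrt\rho\,\xi_k$, where $\xi^n$ has density
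$$\frac1{Z_n(\omega)}\prod_k\omega(\xi_k)\,e^{-G_n[\xi^n]}. \tag{13}$$
Under the average constraint, we must choose $b$. Differentiating $Z_n(\omega_b)$ with respect to a common rescaling of the integration variables gives
$$b\sum_k\mathbb E\|\xi_k\|^2=nM-\sum_k\mathbb E\frac{\partial G_n}{\partial\log\Lambda_k}\in\bigl[n(M-\tfrac12),\,nM\bigr].$$
By continuity, some $b\in[M-\frac12,M]$ makes $\sum_k\mathbb E\|\xi_k\|^2=n$.

Under either constraint we thus have $\sum_k\mathbb E\log\omega(\xi_k)=0$. By Lemma 2,
$$h(\xi^n)=\log Z_n(\omega)+\mathbb EG_n[\xi^n]\ge n\log\lambda(\kappa)+\mathbb EG_n(\sigma^2a^n).$$
Conditioning on the phases and the noise gives $h(\mathbf y^n)\ge h(\mathbf x^n)+n\log\det(\mathsf H^H\mathsf H)$. Hence, by (2),
$$I(\mathbf x^n;\mathbf y^n)\ge nL(\rho)+n\log\lambda(\kappa)+\mathbb E\bigl[G_n(\sigma^2a^n)-F_n\bigr].$$
With (6), this proves the last claim of the theorem.

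By (7) and Lemma 1a), the expectation is also at least $n\eta-c\sum_k\mathbb E\delta(a_k)-c_\sigma$. Lemma 6 gives $\mathbb E\delta(a_k)\le c\rho^{-1/2}$, which proves the lower bound in (5).

*Upper bound.* We use duality [10]. Take any admissible input, and set
$$\tilde\xi_k=\mathsf H^{-1}\mathbf y_k/\sqrt\rho=\bigl(e^{j\theta_k}\mathbf x_k+\mathsf H^{-1}\mathbf w_k\bigr)/\sqrt\rho .$$
Under the peak constraint, let $\omega'=\omega^\tau$ with $\tau=\rho^{-1/2}$ and $c_0=\mathbb Ee^{\|\mathsf H^{-1}\mathbf w_1\|}$. Under the average constraint, let $\omega'=\omega=\omega_b$ with the minimizing $b$. By Lemma 4a) in the first case, and by the power constraint in the second,
$$\sum_k\mathbb E\log\omega'(\tilde\xi_k)\ge-cn/\rho. \tag{14}$$

Define
$$\tilde\omega(\xi)=\omega'(\xi)\exp\bigl(c_1(1+\rho\|\mathsf H\xi\|^2)^{-2/3}\bigr),$$
with $c_1$ to be chosen. Using (13) with weight $\tilde\omega$ as a test density for $\tilde\xi^n$, we obtain
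$$h(\mathbf y^n)-nM\log(\pi e)\le nL(\rho)+\log Z_n(\tilde\omega)+\mathbb EG_n\bigl((\sigma^2\|\mathbf y_k\|^2)_k\bigr)-\sum_k\mathbb E\log\tilde\omega(\tilde\xi_k).$$
Given the input, $\|\mathbf y_k\|^2$ has mean $a_k+M$. Jensen's inequality then gives
$$\mathbb EG_n\bigl((\sigma^2\|\mathbf y_k\|^2)_k\bigr)\le\mathbb EG_n\bigl(\sigma^2(a^n+M)\bigr),\qquad \mathbb E(1+\|\mathbf y_k\|^2)^{-2/3}\ge\mathbb E(1+M+a_k)^{-2/3}.$$
A sufficiently large constant $c_1$ therefore cancels the error sum in (7). From (2), (7) and (14),
$$I(\mathbf x^n;\mathbf y^n)\le nL(\rho)+n\eta+\log Z_n(\tilde\omega)+cn/\rho+c_\sigma .$$

Finally, replace $\tilde\omega$ by $\omega'$ in the integral $Z_n$, one coordinate at a time. By Lemma 6, each replacement costs a factor of at most $1+c\rho^{-1/2}$. Under the peak constraint, Lemma 4b) allows us to replace $\omega'$ by $\mathbb 1_{\mathcal B}$ at the same cost. Thus
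$$Z_n(\tilde\omega)\le(1+c\rho^{-1/2})^{2n}Z_n(\omega),$$
and Lemma 2 completes the proof. ∎

*Remarks.* By (3), the input (13) is a marginal of the joint density proportional to
$$\prod_kg(s_k-s_{k-1})\,\omega(\xi_k)\,e^{-\kappa s_k^2\|\mathsf H\xi_k\|^2},\qquad s_0=0 .$$
The transmitter therefore generates a scalar Markov chain $s_k$, unrelated to the actual phase noise, and draws the symbols independently given this chain. Under the average constraint, $\mathbf x_k$ is conditionally Gaussian with covariance $\rho(b\mathsf I+\kappa s_k^2\mathsf H^H\mathsf H)^{-1}$.

A rectangular or singular nonzero $\mathsf H$ reduces to Theorem 1 by a singular value decomposition, with $M$ replaced by the rank.

### B. The loss at arbitrary SNR

Let $C(\rho,0)$ be the capacity without phase noise.

**Corollary 1.** For all $\rho\ge1$ and $\sigma>0$,
$$\Bigl|C(\rho,\sigma)-C(\rho,0)-\log\frac{\lambda(\kappa)}{\lambda(0)}-\eta(\sigma)\Bigr|\le c\min\{\rho^{-1/2},\sigma^{1/2}\}.$$

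*Proof.* We have $I(\mathbf x^n;\mathbf y^n|\theta^n)-\mathbb EF_n\le I(\mathbf x^n;\mathbf y^n)\le I(\mathbf x^n;\mathbf y^n|\theta^n)$. Using an optimal i.i.d. input for the coherent channel, (6), and Lemma 1a), c), we get
$$0\le C(\rho,0)-C(\rho,\sigma)\le c\sqrt\kappa .$$
Jensen's inequality in $Z_n$ and the same lemma give $0\le\log(\lambda(0)/\lambda(\kappa))\le c\sqrt\kappa$. The argument for (12), with $v=0$, gives $\eta\le c\sigma^4$.

The quantity to be bounded is thus at most $c(\sigma\sqrt\rho+\sigma^4)$. It is also at most $c\rho^{-1/2}$, by (5) and the limit of (5) as $\sigma\to0$. Now use $\min\{\sigma\sqrt\rho,\rho^{-1/2}\}\le\sqrt\sigma$. ∎

### C. Independent inputs versus inputs with memory

I.i.d. inputs are optimal without phase noise, and asymptotically optimal in the regime of [1], [2]. They are not optimal in between. Let $C_{\rm iid}$ be the supremum of the rates of i.i.d. inputs.

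**Theorem 2.** Impose the peak constraint, fix $\kappa>0$, and let $\sigma^2=\kappa/\rho$. Then $\liminf_{\rho\to\infty}(C-C_{\rm iid})>0$.

*Proof.* Suppose that i.i.d. inputs achieve $C-o(1)$ along a sequence $\rho\to\infty$. By (2) and Theorem 1, $\mathbf y_1/\sqrt\rho$ has differential entropy bounded below. It also has bounded second moment, so its relative entropy from a standard Gaussian is bounded. Every limit law of $\alpha=a_1/(\rho\|\mathsf H\|^2)\in[0,1]$ therefore has a density. Hence $\mathrm{Var}\,\alpha$ stays bounded away from zero, and $\mathbb E(1+a_1)^{-2/3}\to0$.

By (7), for every input with these marginals, $\mathbb EF_n/n$ may be replaced by $\mathbb EG_n(\sigma^2(a^n+M))/n$, with an error that vanishes as $n\to\infty$ and then $\rho\to\infty$.

Multiply each symbol by an independent uniform phase. This leaves $F_n$ unchanged and raises $h(\mathbf y^n)$ to $nh(\mathbf y_1)$. Call the resulting marginal $p$. Now draw consecutive pairs of symbols independently from the law
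$$\bigl(1+\varepsilon(\alpha_1-\mathbb E\alpha)(\alpha_2-\mathbb E\alpha)\bigr)\,p\otimes p,\qquad0<\varepsilon<1 .$$
The marginals are unchanged. The mutual information within a pair is at most $\varepsilon^2$, so by data processing $h(\mathbf y^n)$ decreases by at most $\varepsilon^2$ per pair.

Let $\mathsf W$ be the matrix in (3) at $\Lambda_k=\sigma^2(a_k+M)$. It is positive definite and tridiagonal, with off-diagonal entries $-1$ and diagonal entries at most some $q=q(\kappa,\mathsf H)$. Its Neumann series has nonnegative terms and gives $(\mathsf W^{-1})_{k,k+1}\ge q^{-2}$. Thus
$$\frac{\partial^2G_n}{\partial\alpha_k\partial\alpha_{k+1}}=-2\kappa^2\|\mathsf H\|^4(\mathsf W^{-1})_{k,k+1}^2\le-\beta,\qquad\beta=2\kappa^2\|\mathsf H\|^4q^{-4}.$$
Modify the pairs one at a time. Apply to both variables the identity $\mathrm{Cov}(\alpha,f(\alpha))=\frac12\mathbb E(\alpha-\alpha')(f(\alpha)-f(\alpha'))$, where $\alpha'$ is an independent copy. It shows that each modification lowers $\mathbb EG_n$ by at least $\varepsilon\beta(\mathrm{Var}\,\alpha)^2$.

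The rate thus increases by at least $\frac12(\varepsilon\beta(\mathrm{Var}\,\alpha)^2-\varepsilon^2)-o(1)$. For a small fixed $\varepsilon$, the new rate exceeds $C$, a contradiction. ∎

## IV. The Distributed-Oscillator Case

We now allow any oscillator assignment and impose the peak constraint. The tracking cost now depends on the relative phases of the transmit oscillators, which the transmitter does not know. We therefore average over them. With $\theta$ uniform on $[0,2\pi)^d$, let
$$\bar G_n[\xi^n]=\mathbb E_\theta\,G_n[\mathsf T(\theta)\xi_1,\dots,\mathsf T(\theta)\xi_n],\qquad P_n(\kappa)=\frac1n\log\int_{\mathcal B^n}e^{-\bar G_n[\xi^n]}\,d\xi^n .$$
By Lemma 1b), $nP_n$ is subadditive, the limit $P(\kappa)=\lim_nP_n(\kappa)$ exists, and
$$0\le P_\ell(\kappa)-P(\kappa)\le\frac d{2\ell}\log(2+4\ell)\qquad\text{for all }\ell\text{ and }\kappa. \tag{15}$$
So $P$ can be computed to any prescribed accuracy from a finite-dimensional integral.

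Jensen's inequality and Lemma 2 give
$$P(\kappa)\le\log\lambda_{\mathbb 1_{\mathcal B}}. \tag{16}$$
Equality holds if one oscillator drives all transmit antennas, whatever the assignment at the receiver, because then $\bar G_n=G_n$.

**Theorem 3.** For every oscillator assignment and every invertible $\mathsf H$, if $\rho\ge2$ and $\sigma^2\sqrt\rho\,\log\rho\le1$, then
$$\bigl|C(\rho,\sigma)-L(\rho)-P(\kappa)\bigr|\le c\Bigl(\sigma\rho^{1/4}\sqrt{\log\rho}+\rho^{-1/2}\Bigr).$$

*Proof.* Put
$$\zeta=\sigma^2\sqrt\rho,\qquad\ell=\Bigl\lceil\min\bigl\{\rho,\sqrt{(\log\rho)/\zeta}\bigr\}\Bigr\rceil,\qquad\tau=\sigma\sqrt\ell+\rho^{-1/2}.$$
Then $\zeta\ell\le c\sqrt{\zeta\log\rho}\le c$. By the arithmetic–geometric mean inequality, $\tau\le\zeta\ell+2\rho^{-1/2}$.

*Reduction to one block.* Let $C_\ell=\ell^{-1}\sup I(\mathbf x^\ell;\mathbf y^\ell|\theta_0)$. Given $\mathbf x^\ell$ and $S^\ell$, the noiseless output is a $c\sqrt{\ell\rho}$-Lipschitz function of $\theta_0$. By independence and Lemma 3a),
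$$\max\bigl\{I(\theta_0;\mathbf y^\ell),\,I(\theta_0;\mathbf y^\ell|\mathbf x^\ell)\bigr\}\le I(\theta_0;\mathbf y^\ell|\mathbf x^\ell,S^\ell)\le c\log\rho. \tag{17}$$

Cut a long transmission into blocks $(X_i,Y_i)$ of length $\ell$. Let $\vartheta_i$ be the phase vector, modulo $2\pi$, just before block $i$. It is uniform and independent of the input. The Markov property and (17) give
$$h(\mathbf y^n|\mathbf x^n)\ge\sum_ih(Y_i|X_i,\vartheta_i),\qquad h(\mathbf y^n)\le\sum_i\bigl(h(Y_i|\vartheta_i)+c\log\rho\bigr).$$
Conversely, for independent input blocks, (17) gives
$$I(\mathbf x^n;\mathbf y^n)\ge\sum_iI(X_i;Y_i)\ge\sum_i\bigl(I(X_i;Y_i|\vartheta_i)-c\log\rho\bigr).$$
Hence
$$|C-C_\ell|\le c(\log\rho)/\ell. \tag{18}$$

*Linearization.* Given $\theta_0$, multiply the output by $\mathsf R(\theta_0)^{-1}$, and set $\xi_k=\mathsf T(\theta_0)\mathbf x_k/\sqrt\rho\in\mathcal B$. The block channel becomes
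$$\mathbf y_k=\sqrt\rho\,\mathsf R(\sigma S_k)\mathsf H\mathsf T(\sigma S_k)\xi_k+\mathbf w_k=\sqrt\rho\,\mathsf H\xi_k+\sqrt\kappa\,\mathsf J(\xi_k)S_k+\mathbf e_k+\mathbf w_k,$$
where $\|\mathbf e_k\|\le c\zeta\|S_k\|^2$ by Taylor's theorem. Thus $\sum_k\mathbb E\|\mathbf e_k\|^2\le c\zeta^2\ell^3$. By Lemma 3b), for every fixed $\xi^\ell$, the mutual information between $S^\ell$ and $\mathbf y^\ell$ is within $c\zeta\ell^2$ of $G_\ell[\xi^\ell]$.

Now average over $\theta_0$, which is independent of the input. We obtain
$$\Bigl|I(\mathbf x^\ell;\mathbf y^\ell|\theta_0)-h(\mathbf y^\ell|\theta_0)+\ell M\log(\pi e)+\mathbb E\bar G_\ell[\mathbf x^\ell/\sqrt\rho]\Bigr|\le c\zeta\ell^2. \tag{19}$$

*Lower bound.* Give $\mathbf x^\ell/\sqrt\rho$ the density proportional to $e^{-\bar G_\ell}$ on $\mathcal B^\ell$. Since $h(\mathbf y^\ell|\theta_0)\ge h(\mathbf x^\ell)+\ell\log\det(\mathsf H^H\mathsf H)$, (19) yields
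$$C_\ell\ge L(\rho)+P_\ell(\kappa)-c\zeta\ell. \tag{20}$$

*Upper bound.* For any input, write $\tilde\xi_k=\mathsf H^{-1}\mathbf y_k/\sqrt\rho=\xi_k+\epsilon_k$. Then
$$\|\epsilon_k\|\le c\bigl(\sigma\|S_k\|+\|\mathbf w_k\|/\sqrt\rho\bigr)\le c\tau\bigl(\|S_k\|/\sqrt\ell+\|\mathbf w_k\|\bigr).$$
So Lemma 4a) applies, conditionally on $\xi^\ell$, with a constant $c_0$.

Use the test density proportional to $\prod_k\omega^\tau(\tilde\xi_k)\,e^{-\bar G_\ell[\tilde\xi^\ell]}$. The function $e^{-\bar G_\ell}$ is nonincreasing along rays in each coordinate, because $\Gamma(r\xi)=r^2\Gamma(\xi)$. By Lemma 4b), the normalizing constant is at most $(1+c\tau)^\ell e^{\ell P_\ell}$. Therefore
$$h(\mathbf y^\ell|\theta_0)-\ell M\log(\pi e)\le\ell\bigl(L(\rho)+P_\ell(\kappa)+c\tau\bigr)+\mathbb E\bar G_\ell[\tilde\xi^\ell]. \tag{21}$$

Since $\mathsf J(\xi)$ is linear in $\xi$, Lemma 3b) shows that $G_\ell[\cdot]$ is $c\ell\sqrt\kappa$-Lipschitz on $\mathbb C^{M\ell}$. The same then holds for $\bar G_\ell$. Also, $\bar G_\ell[\xi^\ell]=\bar G_\ell[\mathbf x^\ell/\sqrt\rho]$, by the invariance of the uniform law of $\theta$. Thus
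$$\mathbb E\bar G_\ell[\tilde\xi^\ell]-\mathbb E\bar G_\ell[\mathbf x^\ell/\sqrt\rho]\le c\ell\sqrt{\kappa\ell}\,\tau\le c\ell(\zeta\ell+\tau).$$
With (19) and (21), this gives $C_\ell\le L(\rho)+P_\ell(\kappa)+c(\zeta\ell+\tau)$.

Combining this bound with (15), (18) and (20), we find that the total error is at most $c\bigl((\log\rho)/\ell+\zeta\ell+\rho^{-1/2}\bigr)$. Our choice of $\ell$ gives the claim. ∎

## V. Asymptotic Behavior and Examples

Let $\bar\Gamma$ be the average of $\Gamma(\xi)$ over $\mathcal B$, and let $d_0$ be its rank. Every $\Gamma(\xi)$ vanishes on the kernel of $\bar\Gamma$. In this section, determinants are taken on the range of $\bar\Gamma$. Define
$$\Phi(u)=\log\int_{\mathcal B}\exp\Bigl(-\tfrac12\mathbb E_\theta\log\det\bigl(u\mathsf I+\Gamma(\mathsf T(\theta)\xi)\bigr)\Bigr)d\xi .$$

**Proposition 1.** For all $\kappa>0$,
$$\Phi(1/\kappa)\le P(\kappa)+\tfrac{d_0}2\log(2\kappa)\le\Phi\bigl(1/(2\kappa)\bigr). \tag{22}$$
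The two bounds differ by at most $d_0/2$ bits, and both tend to $\Phi(0)$ as $\kappa\to\infty$. As $\kappa\to0$,
$$P(\kappa)=\log\mathrm{vol}(\mathcal B)-\sqrt{\kappa/2}\;\mathrm{tr}\,\bar\Gamma^{1/2}+o(\sqrt\kappa). \tag{23}$$

*Proof.* The upper bound in (22) is $P\le P_1$. The lower bound follows from the Hadamard–Fischer inequality, since the diagonal entries of $\mathsf Q_n$ are at most $2$. The gap follows from $2u\mathsf I+\Gamma\preceq2(u\mathsf I+\Gamma)$, and the limit from monotone convergence.

For the lower bound in (23), apply Jensen's inequality with i.i.d. uniform $\xi_k$, and then Lemma 1a), c).

For the upper bound, (16) and Lemma 2 give $P\le n^{-1}\log\mathbb E\prod_kV(S_k)$ for every $n$. Take $n=\lfloor T/\sqrt\kappa\rfloor$ with $T$ fixed. We have
$$\log\frac{V(s)}{V(0)}=-\kappa s^T\bar\Gamma s+O(\kappa^2\|s\|^4).$$
Let $\mathbf b_t$ be a standard Brownian motion, and let $\gamma_i$ be the eigenvalues of $\bar\Gamma$. Brownian scaling, bounded convergence and the Cameron–Martin formula [15] give
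$$\mathbb E\prod_{k=1}^n\frac{V(S_k)}{V(0)}\to\mathbb E\,e^{-\int_0^T\mathbf b_t^T\bar\Gamma\mathbf b_t\,dt}=\prod_i\cosh\bigl(\sqrt{2\gamma_i}\,T\bigr)^{-1/2}.$$
Letting $T\to\infty$ proves (23). ∎

*A non-unitary matrix.* For a common oscillator, a peak constraint and fixed $\sigma$, Theorem 1 and (22) give
$$C=\Bigl(M-\frac12\Bigr)\log\frac\rho{\pi e}+\log\Bigl(\det(\mathsf H^H\mathsf H)\int_{\mathcal B}\frac{d\xi}{\|\mathsf H\xi\|}\Bigr)-h([\Delta])+o(1).$$
This closes the gap left in [1] for non-unitary $\mathsf H$. For unitary $\mathsf H$, the integral equals $\pi^M/((M-1)!\,(M-\frac12))$, and we recover the high-SNR expansion of [1].

*Line-of-sight links with small $\kappa$.* Let $\mathsf H$ be unitary with $|H_{mi}|^2=1/M$. With one oscillator per antenna, $(M+1)\bar\Gamma$ has the simple eigenvalues $2$ and $0$, and the eigenvalue $1$ with multiplicity $2M-2$. With one oscillator at each end, its only nonzero eigenvalue is $2M$. By (23), distributing the oscillators multiplies the leading high-SNR loss by
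$$\frac{2M-2+\sqrt2}{\sqrt{2M}}.$$

*The $2\times2$ line-of-sight link with four oscillators.* Let $\mathsf H=2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$, so that $d_0=3$. Put $r_i=|\xi^{(i)}|$, and let $\varphi$ be the phase difference of the two entries of $\xi$. The squared output magnitudes are $\|\xi\|^2/2\pm r_1r_2\cos\varphi$.

The two receive phases move the output tangentially. Projecting one transmit direction onto the two radial directions shows that the corresponding $3\times3$ minor of $\Gamma$ is $r_1^2r_2^2\|\xi\|^2\sin^2\varphi/4$. The kernel of $\Gamma$ contains $(1,1,-1,-1)$, so the four principal minors are equal and
$$\det\Gamma(\xi)=r_1^2r_2^2\|\xi\|^2\sin^2\varphi .$$
The mean of $\log|\sin\varphi|$ is $-\log2$. Hence $e^{\Phi(0)}=\int_{\mathcal B}2/(r_1r_2\|\xi\|)\,d\xi=4\pi^3$. Theorem 3 now gives
$$C(\rho,\sigma)=\frac12\log\frac{2\pi^2\rho}{e^4\sigma^6}+o(1)\qquad\text{if }\rho\sigma^2\to\infty\text{ and }\rho\sigma^4\log^2\rho\to0 .$$

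## VI. Conclusions

For a common oscillator, one eigenvalue and the wrapping correction give the high-SNR capacity for every oscillator quality and every channel matrix. For distributed oscillators, the same determinant gives the capacity once it is averaged over the unknown transmit phases.

We have not optimized or evaluated the constants in the error terms, and they depend on $\mathsf H$. With several transmit oscillators, $P(\kappa)$ is a limit with the explicit convergence rate (15), and we have not reduced it to a finite-dimensional kernel. Theorem 3 does not cover $\rho\to\infty$ with $\sigma$ fixed, which is the regime of [9].

## Appendix

### A. Proof of Lemma 1

a) The function $\log\det$ is concave and increasing on positive definite matrices. A determinant is affine in each diagonal entry, and here the slope is a positive principal minor.

b) $G_n$ is the mutual information between $S^n$ and the observations $(2\Lambda_k)^{1/2}S_k+\mathbf z_k$. Expand the entropy of the observations by blocks, and condition each block on the position of the walk just before it. This gives the lower bound.

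For the upper bound, use $\|s_k-s_{k-1}\|^2\le2\|s_k\|^2+2\|s_{k-1}\|^2$ at the block boundaries. The quadratic form in (3) is then at most the sum of the block forms, each increased by $\|s_{\rm first}\|^2+2\|s_{\rm last}\|^2$. The inverse of a block matrix is at most $\mathsf Q_\ell^{-1}\otimes\mathsf I_d$. So the two additions multiply its determinant by at most $2^d(1+2\ell)^d$.

c) After diagonalizing $\Lambda$, we may take $d=1$. The determinants satisfy $u_n=(2+2\Lambda)u_{n-1}-u_{n-2}$, so $G_n/n\to\mathrm{arsinh}\sqrt{\Lambda/2}\le\sqrt{\Lambda/2}$. By superadditivity, this limit is the supremum of $G_n/n$. ∎

### B. Proof of Lemma 2

By (3) and Fubini's theorem,
$$Z_n=\mathbb E\prod_kV(S_k)=\langle g\sqrt V,K^{n-1}\sqrt V\rangle .$$
The operator $K$ is positive semidefinite and has a positive kernel. For every bounded, compactly supported $f\ge0$ of unit norm, there is $c_f>0$ such that
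$$Z_n\ge c_f\langle f,K^{n-1}f\rangle\ge c_f\langle f,Kf\rangle^{n-1}.$$
Hence $\liminf Z_n^{1/n}\ge\lambda_\omega$.

Conversely, the event $\|S_n\|\le n^2$ contributes at most $\lambda_\omega^{n-1}$ times a polynomial in $n$, by the Cauchy–Schwarz inequality. Its complement contributes at most $V(0)^n\Pr\{\|S_n\|>n^2\}$, which decays faster than exponentially. This proves the limit.

By Lemma 1b), $Z_n$ is submultiplicative, so the limit is the infimum of $Z_n^{1/n}$. ∎

### C. Proof of Lemma 3

Consider the observation
$$Y_t=\bigl(\sqrt t\,f(S)+\mathbf z,\ \sqrt{1-t}\,f'(S)+\mathbf z'\bigr)$$
with independent noises. Let $m$ and $m'$ be the minimum mean-square errors of $f(S)$ and $f'(S)$ given $Y_t$. The I-MMSE relation [12] states that the derivative of mutual information with respect to the SNR of a real Gaussian observation is half the mean-square error. Applying it to each observation conditionally on the other gives
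$$\frac d{dt}I(S;Y_t)=\frac{m-m'}2 .$$

If $\hat S$ is a conditionally independent copy of $S$ given $Y_t$, then $m=\frac12\mathbb E\|f(S)-f(\hat S)\|^2$, and likewise for $m'$. This proves a).

For b), note that $|\sqrt m-\sqrt{m'}|^2\le\mathbb E\|f(S)-f'(S)\|^2$, while $m\le N/t$ and $m'\le N/(1-t)$. Integrate over $t\in(0,1)$. ∎

### D. Proof of Lemma 4

a) Let $t_0\le0$ and $t$ correspond to $\xi$ and $\xi+\epsilon$, and put $W=\|\epsilon\|/\tau$. Since $|t-t_0|\le W$, we have $\max\{t,0\}\le e^{t_0+W}$ and $e^{-|t|}\ge e^{t_0-W}$. Now use $\mathbb Ee^{W}\le c_0$ and $\mathbb Ee^{-W}\ge1/c_0$.

b) We have $\omega^\tau\le\mathbb 1_{\mathcal B}+ce^{-|t|}$. Fix a ray and use the measure $2Mr^{2M-1}dr$, which gives $[0,1]$ unit mass. Let $\bar f$ be the mean of $f$ on $[0,1]$.

On $[0,1]$, $e^{-|t|}$ increases and $f$ does not. Chebyshev's integral inequality therefore bounds the integral of $e^{-|t|}f$ by $c\tau\bar f$. On $(1,\infty)$ we have $f\le\bar f$, which gives the same bound. Integrating over the rays completes the proof. ∎
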